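\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ep{\varepsilon}
\newcommand\HH{\mathcal H}
\newcommand\F{\mathcal F}
\newcommand\Su{\mathcal S}
\newcommand\Co{\mathcal C}
\newcommand\Q{\mathcal Q}
\newcommand\vt{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Validity and failure of the Young-Dupr\'e law]{Validity and failure of the Young-Dupr\'e law for epitaxially-strained thin films}
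\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoli and Piovano proved the Young-Dupr\'e law for a two-dimensional model of strained films when the substrate is at least as stiff as the film and the contact point is neither a cusp nor the end of a cut. We classify the contact points of local minimizers without either restriction. Cusps and cuts cannot reach the substrate unless the elastic moduli satisfy one algebraic identity. At all other contact points, a nonzero contact angle is either Young's angle or an explicit resonant angle which depends only on the moduli. The resonant angle is available only if the film is stiffer than a certain threshold. Beyond the threshold, and apart from exceptional moduli, we show that it is attained by global minimizers for an open set of surface tensions and mismatches. The Young-Dupr\'e law is therefore false in general, and the threshold is sharp.
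\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Young-Dupr\'e law expresses the angle at which a drop meets its support in terms of three surface tensions. It is also applied to the islands of a crystalline film grown on a crystalline substrate. Such an island is strained by the mismatch of the two lattices, and its stress is singular exactly where the angle is measured. Whether this singularity changes the angle is the question discussed in \cite{SD}. Davoli and Piovano \cite{DP} proved that it does not, provided that the substrate is at least as stiff as the film and that cusps and cuts are left aside.

This paper has two aims. The first is to determine the possible contact angles for all isotropic materials and at all contact points (Theorem \ref{thm:angles}). The second is to show that, for stiff films, elasticity does change the contact angle of global minimizers (Theorem \ref{thm:failure}).

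\subsection{The thin-film model}
We use the model derived in \cite{DP2}, which builds on \cite{Sp,FFLM}. Film and substrate occupy the set
$$\Omega_h:=\{(x,y):\ a<x<b,\ y<h(x)\},$$
where $h\ge0$ is the thickness of the film. A displacement $u:\Omega_h\to\R^2$ has strain $Eu:=\operatorname{sym}\nabla u$. The mismatch strain is $E_0:=e_0\,\mathbf e_1\otimes\mathbf e_1$ for $y>0$ and $E_0:=0$ for $y<0$. The elasticity tensor $\C$ equals $\C_f$ for $y>0$ and $\C_s$ for $y<0$, with
$$\C_iE=2\mu_iE+\lambda_i(\operatorname{tr}E)I,\qquad \mu_i>0,\quad K_i:=\lambda_i+\mu_i>0\qquad(i=f,s).$$
With $W(E):=\frac12E:\C E$, the energy is
\begin{equation}\label{eq:F}
\int_{\Omega_h}W(Eu-E_0)+\int_{\tilde\Gamma_h}\gamma(y)\,d\HH^1+2\gamma_f\HH^1(\Gamma_h^{cut})+\gamma_{fs}(b-a).
\end{equation}
Here $\tilde\Gamma_h$ is the graph of $h$ completed at the jumps, and $\Gamma_h^{cut}$ is the union of the vertical cuts. The surface tensions satisfy $\gamma_f>0$ and $\gamma_s\ge\gamma_{fs}$, and $\gamma(y)=\gamma_f$ for $y>0$, while $\gamma(0)=\beta\gamma_f$. The constant $\beta$ and \emph{Young's angle} $\theta_Y\in[0,\pi/2]$ are given by
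$$\cos\theta_Y=\beta:=\frac{\min\{\gamma_f,\gamma_s-\gamma_{fs}\}}{\gamma_f}.$$

\subsection{Earlier results on contact angles}
For $\C_f=\C_s$ and $\beta=1$, Fonseca, Fusco, Leoni, and Morini \cite{FFLM} proved that the contact angle is zero outside cusps and cuts, using the internal-ball technique of Chambolle and Larsen \cite{CL}. Unbounded substrates are treated in \cite{BGZ}. The result of \cite[Theorem 2.3]{DP} covers every $\beta\in[0,1]$ under the quasi-monotonicity condition
\begin{equation}\label{eq:QM}
\mu_s\ge\mu_f\quad\text{and}\quad K_s\ge K_f,
\end{equation}
which enters through a regularity theorem of Knees and S\"andig \cite{KS}. Later work concerns the atomistic derivation of the model \cite{KP}, existence in more general geometries \cite{KhP}, and moving contact points \cite{DFL}. To our knowledge, \cite{DP} has remained the most general statement on the contact angles of minimizers of \eqref{eq:F}. Liquid drops on soft solids are known to deviate from Young's law \cite{StD}, but that effect is due to the deformation of the support by capillary forces, which is absent from \eqref{eq:F}.

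\subsection{A resonant angle}
We describe the mechanism informally. A stress of order $r^{\lambda-1}$ at a corner stores an energy of order $r^{2\re\lambda}$ in a ball of radius $r$, so it competes with surface tension when $\re\lambda=1/2$. The exponents $\lambda$ of bonded wedges are roots of a determinant computed by Bogy \cite{Bo} (see also \cite{Du,ZW}). For a wedge of film on a half-plane of substrate, the line $\re\lambda=1/2$ is reached for at most one opening $\theta_c$, and the corresponding stress vanishes on the free side of the wedge. This stress does not bend the profile, but it exerts a finite force on the contact point. As one zooms in on that point, the slope of the profile decreases at a rate which vanishes quadratically at $\theta_c$. A profile which is steeper than $\theta_c$ at some small scale therefore never reaches a smaller Young's angle.

\subsection{Organization of the paper and methodology}
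Section \ref{sec:main} contains the setting and the statements. In Section \ref{sec:prop} we bound the elastic energy near a contact point by minimality, instead of by elliptic regularity, and we classify the blow-up limits through an explicit computation. The angle conditions follow in Section \ref{sec:angles} by comparison. In Section \ref{sec:failure} we turn the mechanism above into a proof. The tools are the $J$-integral of Eshelby and Rice \cite{Ri}, Kondrat'ev's theory \cite{Ko}, and a weight function in the sense of Bueckner \cite{Bu}.

\section{Main results}\label{sec:main}

\subsection{Mathematical setting}
A \emph{profile} is a lower semicontinuous function $h:[a,b]\to[0,\infty)$ of finite pointwise variation. A \emph{configuration} is a pair $(u,h)$, where $h$ is a profile and $u\in H^1_{\rm loc}(\Omega_h;\R^2)$. We write $\Omega_h^+:=\Omega_h\cap\{y>0\}$.

Let $L(h)$ be the supremum of the lengths of the polygonal lines with vertices $(x_j,h(x_j))$, $a<x_0<\dots<x_n<b$. Then $L(h)=\HH^1(\tilde\Gamma_h)+2\HH^1(\Gamma_h^{cut})$. After rescaling $u$ and $e_0$ we may take $\gamma_f=1$. Up to a constant, \eqref{eq:F} then becomes
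$$\F(u,h):=\int_{\Omega_h}W(Eu-E_0)+\Su(h),\qquad \Su(h):=L(h)-(1-\beta)|\{h=0\}|.$$

\begin{definition}
A configuration $(u,h)$ with finite energy and volume $V:=|\Omega_h^+|>0$ is a \emph{local minimizer} if there is $\mu_0>0$ such that $\F(u,h)\le\F(v,g)$ whenever $|\Omega_g^+|=V$ and $|\Omega_g\Delta\Omega_h|\le\mu_0$. It is a \emph{global minimizer} if this holds with $\mu_0=\infty$.
\end{definition}

These are the $\mu$-local minimizers of \cite{DP}. An \emph{island} is a component of $\{h>0\}$. A \emph{contact point} is a point $x_0\in(a,b)$ with $h(x_0)=0$, and its \emph{contact angles} are
$$\theta^\pm:=\lim_{x\downarrow0}\arctan\frac{h(x_0\pm x)}{x}\in[0,\pi/2].$$
We have $\theta^-=\theta^+=\pi/2$ at the tip of a cusp and at the lower end of a cut.

We write $z=(x,y)$, with polar angle $\vt$, and $B_r:=\{|z|<r\}$. We fix a smooth, radial, nonincreasing function $\zeta_1$ which equals $1$ on $B_{1/2}$ and $0$ outside $B_1$, and we set $\zeta_r:=\zeta_1(\cdot/r)$.

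\subsection{Statement of the main results}
Define
$$\chi_f:=\frac1{\mu_f}+\frac2{K_f},\qquad\chi_s:=\frac1{\mu_s}+\frac2{K_s}.$$
If $\chi_f\le1/K_s$, and only in this case, there is an angle $\theta_c\in(0,\pi/2]$ with
\begin{equation}\label{eq:thetac}
\sin^2\frac{\theta_c}2=\frac{1/\mu_f+1/K_f}{1/\mu_f+1/K_s}.
\end{equation}
We call it the \emph{resonant angle}.

\begin{theorem}[Contact-angle conditions]\label{thm:angles}
Let $\mu_f,\mu_s,K_f,K_s>0$ be arbitrary, and let $(u,h)$ be a local minimizer. At every contact point the angles $\theta^\pm$ exist, and one of the following holds.
\begin{enumerate}
\item[1.] One angle is $0$, and the other is $0$ or $\theta_Y$.
\item[2.] One angle is $0$ and the other is $\theta_c$. Moreover, $\chi_f\le1/K_s$ and $\theta_c>\theta_Y$.
\item[3.] Both angles are $\pi/2$, and $\chi_f=\chi_s$.
\end{enumerate}
If $\beta<1$, then $h$ vanishes identically near the contact point on each side where the angle is $0$, and the number of islands is finite.
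\end{theorem}

In particular, the Young-Dupr\'e law holds at every contact point, for all surface tensions, if
\begin{equation}\label{eq:sharp}
\frac1{K_s}<\frac1{\mu_f}+\frac2{K_f}
\end{equation}
and $\chi_f\ne\chi_s$. Condition \eqref{eq:sharp} is much weaker than \eqref{eq:QM}. It does not involve $\mu_s$, and for materials with $\lambda_i=\mu_i$ it reads $\mu_f<4\mu_s$ instead of $\mu_f\le\mu_s$. Furthermore, \eqref{eq:QM} implies $\chi_f>\chi_s$ unless $\C_f=\C_s$. So, for two different materials satisfying \eqref{eq:QM}, the cusps and cuts on the substrate which are allowed in \cite{DP} do not exist.

The second theorem shows that \eqref{eq:sharp} cannot be relaxed.

\begin{theorem}[Failure of the law]\label{thm:failure}
There is an angle $\theta_{ex}$ with the following property. Let $\mu_f,K_f,K_s>0$ satisfy $\chi_f<1/K_s$ and $\theta_c\neq\theta_{ex}$. Then, for every $\mu_s$ outside a closed discrete subset of $(0,\infty)$, there are $V,c_0,\ep_0>0$ such that, if
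$$0<e_0<\ep_0\quad\text{and}\quad0<\beta-\cos\theta_c<c_0e_0^2,$$
global minimizers of volume $V$ exist, and each of them has a contact point with angles $0$ and $\theta_c>\theta_Y$. The profile is Lipschitz near this point.
\end{theorem}

In this range of parameters the contact angle does not depend on the surface tensions at all.

\begin{remark}
Our results leave some degenerate moduli undecided. We do not know whether the third alternative of Theorem \ref{thm:angles} occurs when $\chi_f=\chi_s$, which includes the case $\C_f=\C_s$. Nor do we know whether the law fails when $\chi_f=1/K_s$, or for the exceptional values in Theorem \ref{thm:failure}.
\end{remark}

\section{Properties of local minimizers}\label{sec:prop}

In this section and the next, $(u,h)$ is a local minimizer. Its stress $\sigma:=\C(Eu-E_0)$ is extended by zero outside $\Omega_h$, and it satisfies
\begin{equation}\label{eq:EL}
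\int_{\Omega_h}\sigma:E\psi=0\quad\text{for all }\psi\in H^1_{\rm loc}(\Omega_h;\R^2)\text{ with }E\psi\in L^2.
\end{equation}
The contact point under study is moved to the origin. Statements about its right side also hold for its left side, by reflection.

\subsection{One-sided curvature bound}
The first two lemmas are variants of the volume penalization and of the internal-ball condition of \cite{CL,FFLM,DP2}. We prove them because Section \ref{sec:failure} needs uniform constants. The dilation in the first proof is in the spirit of \cite{BGZ}.

\begin{lemma}\label{lem:pen}
There is $\Lambda>0$, depending only on the moduli and on an upper bound for $\F(u,h)/V$, such that
$$\F(u,h)\le\F(v,g)+\Lambda|\Omega_g\Delta\Omega_h|\quad\text{whenever }|\Omega_g\Delta\Omega_h|\le\tfrac12\min\{\mu_0,V\}.$$
\end{lemma}

\begin{proof}
We may assume $\F(v,g)\le\F(u,h)$. Let $1+t:=V/|\Omega_g^+|$, so that $|t|\le2|\Omega_g\Delta\Omega_h|/V$. Put
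$$\tilde g:=(1+t)g,\qquad\tilde v(x,(1+t)y):=\Big(v_1,\frac{v_2}{1+t}\Big)(x,y).$$
At corresponding points $E\tilde v-E_0=D(Ev-E_0)D$, with $D=\operatorname{diag}(1,(1+t)^{-1})$. Also $\Su(\tilde g)\le(1+|t|)\Su(g)$. Since $(\tilde v,\tilde g)$ is an admissible competitor, $\F(u,h)\le(1+C|t|)\F(v,g)$.
\end{proof}

If $g\le h$ and $\int(h-g)$ is small, we can take $v=u$. This gives
\begin{equation}\label{eq:cut}
\int_{\Omega_h\setminus\Omega_g}W(Eu-E_0)\le\Su(g)-\Su(h)+\Lambda\int(h-g)\le L(g)-L(h)+\Lambda\int(h-g).
\end{equation}

\begin{lemma}\label{lem:par}
For every $M>0$ there are $C_M>0$ and $\rho_M\in(0,1/C_M]$, depending only on $M$, $\Lambda$, $\min\{\mu_0,V\}$, and $\sup h$, with the following property. Let $[x_1,x_2]\subset(a,b)$ have length at most $\rho_M$, and let $l$ be affine, with $|l'|\le M$ and $l\ge h$ at $x_1$ and $x_2$. Then
$$h(x)\le k(x):=l(x)+C_M(x-x_1)(x_2-x)\quad\text{on }[x_1,x_2].$$
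\end{lemma}

\begin{proof}
Take $C_M:=\Lambda(1+(M+1)^2)^{3/2}$. Then $-(k'/\sqrt{1+k'^2})'\ge2\Lambda$ on $[x_1,x_2]$. Suppose that the open set $\{h>k\}$ has a component in this interval, and let $g$ equal $k$ on that component and $h$ elsewhere. The convexity of $p\mapsto\sqrt{1+p^2}$ and an integration by parts give $L(h)-L(g)\ge2\Lambda\int(h-g)>0$. For small $\rho_M$ this contradicts \eqref{eq:cut}.
\end{proof}

We will use the function
$$\omega(\theta):=\frac{1-\beta\cos\theta}{\sin\theta},\qquad\omega'(\theta)=\frac{\beta-\cos\theta}{\sin^2\theta}.$$
It decreases strictly on $(0,\theta_Y]$ and increases strictly on $(\theta_Y,\pi/2]$.

\begin{lemma}\label{lem:shape}
At a contact point the angle $\theta^+$ exists, and there is $\rho>0$ such that:
\begin{enumerate}
\item[1.] if $\theta^+<\pi/2$, then $h$ is Lipschitz and $h+Cx^2$ is convex on $[0,\rho]$, so that $h'(x)\to\tan\theta^+$ as $x\downarrow0$;
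\item[2.] if $\theta^+>0$, then $h$ is strictly increasing on $[0,\rho]$;
\item[3.] if $\theta^+<\theta_Y$, then $h=0$ on $[0,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\liminf_{x\downarrow0}h(x)/x<\infty$. Lemma \ref{lem:par} gives $h(x)\le Mx$ for small $x>0$. Applying it to the chords over $[0,x_1]$ and $[x_1,2x_1]$, we get $h(x)\le h(x_1)+C|x-x_1|$ on $[0,2x_1]$. Thus $h$ is Lipschitz on some $[0,\rho]$. The lemma, applied to arbitrary chords, now shows that $h+Cx^2$ is convex. This proves 1, and also 2 when $\theta^+<\pi/2$.

Otherwise $h(x)/x\to\infty$. For small $x_2$ the function $l(x):=h(x_2)+2(x-x_2)$ satisfies $l(0)\ge0$. Hence $h(x)\le h(x_2)-(x_2-x)$ on $[0,x_2]$, which completes the proof of 2.

Let $0<\theta^+<\theta'<\theta_Y$. For small $x_1$ put $r:=h(x_1)$, and replace $h$ on $[0,x_1]$ by $g:=\max\{0,r+(x-x_1)\tan\theta'\}\le h$. Then $\Su(g)-\Su(h)\le r(\omega(\theta')-\omega(\theta^+))+o(r)$ and $\int(h-g)=O(r^2)$, contradicting \eqref{eq:cut}.

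Finally let $\theta^+=0<\theta_Y$, and set $n(r):=|\{h>0\}\cap(0,r)|$. Since $h'\to0$, we have $\sup_{[0,r]}h\le o(1)n(r)$. Replacing $h$ by $0$ on $[0,r]$ in \eqref{eq:cut} gives $(1-\beta)n(r)\le o(1)n(r)$. So $n(r)=0$ for small $r$.
\end{proof}

By Lemma \ref{lem:shape}, each half $\Omega_h\cap\{\pm x>0\}$ is, near the origin, the subgraph of a Lipschitz function in the direction $(\mp1,1)$. Both halves overlap the lower half-plane, and near the origin these three sets cover $\Omega_h$. We apply Korn's and Sobolev's inequalities in each of them. We obtain $R_0$ and $C$ such that, for small $r$ and a suitable infinitesimal rigid motion $w_r$,
\begin{equation}\label{eq:Korn}
\|\nabla(u-w_r)\|_{L^2(\Omega_h\cap B_r)}+r^{-1/2}\|u-w_r\|_{L^4(\Omega_h\cap B_r)}\le C\|Eu\|_{L^2(\Omega_h\cap B_{R_0r})}.
\end{equation}

\subsection{Growth of the elastic energy}
Competitors can remove film but not substrate. The next lemma, which uses only \eqref{eq:EL}, transfers bounds from the first to the second. We write $B_r^\pm:=B_r\cap\{\pm y>0\}$.

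\begin{lemma}\label{lem:sub}
Let $B_\rho\subset(a,b)\times\R$. If $\int_{B_r^+}|\sigma|^2\le Mr$ for all $r\le\rho$, then
$$\int_{B_r}|\sigma|^2\le C\Big(M+\frac1\rho\int_{B_\rho}|\sigma|^2\Big)r\quad\text{for all }r\le\rho.$$
\end{lemma}

\begin{proof}
Let $v$ minimize $\int_{B_r^-}W(Ev)$ with $v=u$ on the curved boundary of $B_r^-$. The even extension $w$ of $u-v$ belongs to $H^1_0(B_r)$, so
$$\int_{B_r^-}\C_sEw:Ew=\int_{B_r^-}\sigma:\nabla w=-\int_{B_r^+}\sigma:\nabla w.$$
Korn's inequality gives $\int_{B_r^-}|Ew|^2\le CMr$. The field $v$ is traction-free on the flat boundary, so by elliptic regularity $\int_{B_t^-}|Ev|^2\le C(t/r)^2\int_{B_r^-}|Ev|^2$ for $t\le r$. Therefore
$$\int_{B_t^-}|Eu|^2\le C(t/r)^2\int_{B_r^-}|Eu|^2+CMr,$$
and the iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} concludes the proof.
\end{proof}

Assume that $\theta^+>0$. For small $s>0$ let $g_s:=0$ on $[0,s]$, let $g_s(x):=h\big(\rho\frac{x-s}{\rho-s}\big)$ on $[s,\rho]$, and let $g_s:=h$ elsewhere. Then $g_s\le h$, $L(g_s)\le L(h)+s$, and $\int(h-g_s)\le Cs$. By \eqref{eq:cut},
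\begin{equation}\label{eq:shift}
\int_{\Omega_h\setminus\Omega_{g_s}}|\sigma|^2\le Cs.
\end{equation}
If $\theta^+=0$, the same bound holds with $g_s:=0$ on $[0,s]$ and $g_s:=h$ elsewhere. In both cases $\Omega_h\setminus\Omega_{g_s}$ contains the film above $(0,s)$. Arguing likewise on the left and using Lemma \ref{lem:sub}, we find that at every contact point
\begin{equation}\label{eq:growth}
\int_{B_r}|\sigma|^2\le Cr\quad\text{for small }r.
\end{equation}

\subsection{Critical fields in a cone}
Let $\theta^+\in(0,\pi/2]$, $\theta^-\in[0,\pi/2]$, and $\Co:=\{-\pi-\theta^-<\vt<\theta^+\}$. An \emph{equilibrium field} is a field $v$ whose stress $\tau=\C Ev$ is square integrable on bounded parts of $\Co$ away from the origin and satisfies $\int_\Co\tau:\nabla\psi=0$ for all $\psi\in H^1(\Co;\R^2)$ with bounded support away from the origin. Such a field is smooth in each material up to the sides of $\Co$ and the interfaces, except at the origin. Set
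$$A_i:=\frac1{4\mu_i}+\frac1{4K_i},\qquad m_i:=\frac1{2\mu_i},\qquad P:=A_s+\frac{m_f-m_s}2=\frac1{4\mu_f}+\frac1{4K_s}.$$
Then \eqref{eq:thetac} reads $\sin^2(\theta_c/2)=A_f/P$. The following computation is a special case of the corner analysis of \cite{Bo,ZW}, arranged so that the line $\re\lambda=1/2$ can be treated exactly.

\begin{proposition}\label{prop:cone}
Let $v$ be an equilibrium field, possibly complex-valued, with $\tau\not\equiv0$ and
$$\int_{\Co\cap B_r}|\tau|^2\le Cr(1+|\log r|)^n\quad\text{for all }r>0\text{ and some }n\ge0.$$
\begin{enumerate}
\item[1.] If $\theta^-=0$, then $\chi_f\le1/K_s$ and $\theta^+=\theta_c$. Moreover, $\tau$ is homogeneous of degree $-1/2$ and is unique up to a factor.
\item[2.] If $\theta^->0$, $n=0$, and $\tau=0$ on both sides of $\Co$, then $\theta^\pm=\pi/2$ and $\chi_f=\chi_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=\operatorname{cof}\nabla^2\phi$, with an Airy function $\phi$ such that $\phi(0)=0$ and $\nabla\phi(0)=0$. Then $Ev=A\,\Delta\phi\,I-m\nabla^2\phi$. The function $\phi$ is biharmonic in each material, and $\phi$ and $\nabla\phi$ vanish on the sides of $\Co$. Across the interfaces, $\phi$ and $\nabla\phi$ are continuous, and so are
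$$\partial_1v_1=A\Delta\phi-m\,\partial_1^2\phi\quad\text{and}\quad-\partial_1^2v_2=A\,\partial_2\Delta\phi+m\,\partial_1^2\partial_2\phi.$$

\noindent\textbf{Step 1} (Separation of variables). Let $\phi=|z|^{1+\lambda}F(\vt)$, with $\lambda=\frac12+i\xi$ and $\xi\in\R$. Put $G:=F''+(1+\lambda)^2F$ and
$$p^\pm:=4\lambda\big(-F'\pm i(1+\lambda)F\big),\qquad g^\pm:=\frac{G'}{\lambda-1}\pm iG.$$
The biharmonic equation $G''+(1-\lambda)^2G=0$ becomes
$$(g^\pm)'=\mp i(1-\lambda)g^\pm,\qquad(p^\pm)'=\mp i(1+\lambda)p^\pm+2i\lambda(g^+-g^-).$$
The interface conditions say that $p^\pm$ and $Ag^\pm-\frac m4p^\pm$ are continuous. On the sides $p^\pm=0$, and the stress vanishes on a side exactly when $G=0$ there too. Within one material the solution is
\begin{equation}\label{eq:ode}
\begin{aligned}
g^\pm(\vt-t)&=e^{\pm i(1-\lambda)t}g^\pm(\vt),\\
p^\pm(\vt-t)&=e^{\pm i(1+\lambda)t}p^\pm(\vt)\\
&\quad+e^{\pm i(1-\lambda)t}\big[H(\pm\xi,t)g^\pm(\vt)+4\lambda G(\vt)e^{\mp2\xi t}\sin t\big],
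\end{aligned}
\end{equation}
where
$$H(\xi,t):=1-e^{-2\xi t}(\cos t+2\xi\sin t)=(1+4\xi^2)\int_0^te^{-2\xi s}\sin s\,ds.$$

Let $T:=\tanh\pi\xi$ and $S:=1/\cosh\pi\xi$. In the substrate, \eqref{eq:ode} with $\vt=t=-\pi$ gives
$$2g^\pm(0)=(1\mp T)p^\pm(0)\mp iSp^\pm(-\pi),\qquad2g^\pm(-\pi)=(1\pm T)p^\pm(-\pi)\pm iSp^\pm(0).$$
From now on $g^\pm$ denotes the values in the film. The interface conditions become
\begin{align}
2A_fg^\pm(0)&=(P\mp A_sT)p^\pm(0)\mp iA_sSp^\pm(-\pi),\label{eq:I0}\\
2A_fg^\pm(-\pi)&=(P\pm A_sT)p^\pm(-\pi)\pm iA_sSp^\pm(0).\label{eq:Ipi}
\end{align}
If $\theta^-=0$, then \eqref{eq:Ipi} is replaced by $p^\pm(-\pi)=0$.

For $\theta\in(0,\pi/2]$ put $H^\pm:=H(\pm\xi,\theta)>0$ and $X^\pm:=2A_f-(P\mp A_sT)H^\pm\in\R$. Then
\begin{equation}\label{eq:X}
X^+-X^-=PD_1+A_sD_2,\qquad D_1:=H^--H^+,\quad D_2:=T(H^++H^-).
\end{equation}
By the integral formula for $H$, both $D_1$ and $D_2$ have the sign of $\xi$ and a positive derivative at $\xi=0$.

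\smallskip\noindent\textbf{Step 2} (One wedge). Let $\theta^-=0$ and $\theta=\theta^+$, and write $g^\pm(\theta)=k\pm il$, so that $l=G(\theta)$. With the real numbers $Y^\pm:=(P\mp A_sT)e^{\mp2\xi\theta}\sin\theta$, equation \eqref{eq:I0} reads
$$X^\pm(k\pm il)=4\lambda Y^\pm l.$$
The determinant of this system for $(k,l)$ is
$$\Delta(\xi)=-2iX^+X^-+4\lambda(X^-Y^+-X^+Y^-).$$
Taking real and imaginary parts, we see that $\Delta(\xi)=0$ forces $X^-Y^+=X^+Y^-$ and $X^+X^-=0$. As $A_f>0$, the numbers $X^\pm$ and $Y^\pm$ with the same sign cannot both vanish. Hence $X^+=X^-=0$. By \eqref{eq:X} this means $\xi=0$ and $2A_f=P(1-\cos\theta)$, that is, $\theta=\theta_c$. In this case the solutions are given by $l=0$, and
$$\Delta(\xi)=-2P\sin\theta\,(X^+-X^-)+O(\xi^2)$$
has a simple zero at $\xi=0$.

\smallskip\noindent\textbf{Step 3} (Two wedges). Let $\theta^->0$, and let $G=0$ on both sides. Then $g^\pm(\theta^+)=k_1$ and $g^\pm(-\pi-\theta^-)=k_2$ for both signs. Let the indices $1$ and $2$ refer to $\theta^+$ and $\theta^-$, and put $\Theta:=\theta^++\theta^-$. Since $H(\xi,-t)=H(-\xi,t)$, equations \eqref{eq:I0} and \eqref{eq:Ipi} read
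$$X_1^\pm k_1=\mp iA_sSH_2^\mp e^{\mp(i/2+\xi)\Theta}k_2,\qquad X_2^\mp k_2=\pm iA_sSH_1^\pm e^{\pm(i/2+\xi)\Theta}k_1.$$
In a nonzero solution both $k_1$ and $k_2$ are nonzero, and both numbers $ie^{\mp i\Theta/2}k_2/k_1$ are real. So $e^{i\Theta}$ is real, which forces $\theta^\pm=\pi/2$. With $\varkappa:=-k_2/k_1$ the equations become
$$X^\pm=\varkappa A_s(1\mp T)H^\mp=\varkappa^{-1}A_s(1\mp T)H^\mp.$$
Thus $\varkappa\in\{1,-1\}$, and \eqref{eq:X} gives $(P-\varkappa A_s)D_1+(1+\varkappa)A_sD_2=0$. Now $H^\pm=1\mp2\xi e^{\mp\pi\xi}$, so that
$$2D_2-D_1=4S\big(\sinh\pi\xi-\xi+\xi\sinh^2\pi\xi\big)$$
has the sign of $\xi$. For either value of $\varkappa$ we conclude that $\xi=0$. What remains is $2A_f-P=\varkappa A_s$. For $\varkappa=-1$ this says $\chi_f=-1/\mu_s$, which is impossible. For $\varkappa=1$ it says $\chi_f=\chi_s$.

\smallskip\noindent\textbf{Step 4} (General fields). By elliptic estimates, $\tilde\phi(t,\vt):=e^{-3t/2}\phi(e^t\cos\vt,e^t\sin\vt)$ and its derivatives in each material have polynomial growth in $t$. They are bounded if $n=0$. The Fourier transform of $\tilde\phi$ in $t$ is a distribution in $\xi$ which solves the equations of Step 1. It is therefore determined by a pair of distributions, $(k,l)$ or $(k_1,k_2)$, solving the system of Step 2 or Step 3. The matrices of these systems are smooth in $\xi$.

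In case 1 we get $\Delta(\xi)(k,l)=0$. Since $\tau\not\equiv0$, we must have $\theta^+=\theta_c$ and $\xi\,(k,l)=0$, so $\tilde\phi$ does not depend on $t$. In case 2 the matrix is injective for $\xi\ne0$, so $(k_1,k_2)$ is supported in $\{0\}$. Then $\tilde\phi$ is a bounded polynomial in $t$, and again it does not depend on $t$. Steps 2 and 3 with $\xi=0$ give the conclusions.
\end{proof}

\subsection{Decay estimate}
We call a contact point \emph{resonant} if $\chi_f\le1/K_s$ and its angles are $0$ and $\theta_c$, or if $\chi_f=\chi_s$ and both its angles are $\pi/2$.

\begin{proposition}\label{prop:decay}
At a nonresonant contact point with $\theta^+>0$ there is a sequence $r_n\to0$ such that
$$\int_{B_{Rr_n}}|\sigma|^2=o(r_n)\quad\text{for every }R>0.$$
\end{proposition}

\begin{proof}
Let $u_r:=r^{-1/2}u(r\,\cdot)$ and $\sigma_r:=r^{1/2}\sigma(r\,\cdot)$. By \eqref{eq:growth}, the set $\mathcal B$ of weak $L^2_{\rm loc}(\R^2)$ limits of $\sigma_r$ along sequences $r\to0$ is nonempty. Every $\tau\in\mathcal B$ satisfies $\int_{B_R}|\tau|^2\le CR$ for all $R$. The set $\mathcal B$ is weakly closed and invariant under $\tau\mapsto\tau_r:=r^{1/2}\tau(r\,\cdot)$.

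The sets $r^{-1}\Omega_h$ converge to $\Co$, and they avoid the positive $y$-axis. Any test function on $\Co$ extends to an $H^1$ function on the plane slit along that half-axis. So \eqref{eq:EL} passes to the limit, and every $\tau\in\mathcal B$ is the stress of an equilibrium field, extended by zero.

We claim that $0\in\mathcal B$. If $\theta^-=0$, this follows from Proposition \ref{prop:cone}. Let $\theta^->0$ and $\tau\in\mathcal B$. Passing to the limit in \eqref{eq:shift} with $s=\delta r$ gives
$$\int_0^\infty\int_0^\delta|\tau(y\cot\theta^++x,y)|^2\,dx\,dy\le C\delta\quad\text{for every }\delta>0.$$
Hence $|\tau|^2$ is integrable along the right side of $\Co$, and likewise along the left one. It follows that the integral of $|\tau_r|^2$ over any bounded part of the sides tends to $0$ as $r\to0$. By elliptic estimates, a weak limit of $\tau_r$ vanishes on both sides. This limit belongs to $\mathcal B$, and it is zero by Proposition \ref{prop:cone}.

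Choose $r_n\to0$ with $\sigma_{r_n}\rightharpoonup0$, and fix $R$. By \eqref{eq:Korn}, after subtracting rigid motions, $u_{r_n}$ is bounded in $L^4(r_n^{-1}\Omega_h\cap B_{2R})$ and tends to $0$ in $L^2$ on compact subsets of $\Co\cap B_{2R}$. So its $L^2$ norm on $r_n^{-1}\Omega_h\cap B_{2R}$ tends to $0$. By \eqref{eq:EL},
$$\int\zeta_{2R}\,\sigma_{r_n}:Eu_{r_n}=-\int u_{r_n}\cdot\sigma_{r_n}\nabla\zeta_{2R}\to0.$$
Since $\sigma_r=\C(Eu_r-r^{1/2}E_0)$, we obtain $\int_{B_R}|\sigma_{r_n}|^2\to0$.
\end{proof}

\section{Contact-angle conditions}\label{sec:angles}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
The angles exist by Lemma \ref{lem:shape}. If both vanish, alternative 1 holds. Otherwise we may assume $\theta^+>0$, and then $\theta^+\ge\theta_Y$ by the same lemma. A resonant point thus satisfies one of the three alternatives. Assume that the point is not resonant, and let $r=r_n$ be as in Proposition \ref{prop:decay}.

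Let $g$ be profiles with $\Omega_g\Delta\Omega_h\subset B_{Rr}$ for a fixed $R$. Let $w$ be the rigid motion given by \eqref{eq:Korn} for the radius $4Rr$. The field $w+(1-\zeta_{4Rr})(u-w)$ is defined on $\Omega_g$, and its elastic energy exceeds that of $u$ by at most $o(r)$. By Lemma \ref{lem:pen},
\begin{equation}\label{eq:cap}
\Su(g)-\Su(h)\ge-o(r).
\end{equation}

Set $x^+:=\sup\{x\in[0,\rho]:h(x)\le r\}$. Then $x^+=r\cot\theta^++o(r)$. The part of the profile between the origin and $(x^+,r)$ contributes at least $r/\sin\theta^++o(r)$ to $\Su(h)$.

\smallskip\noindent\emph{Valleys, cusps, and cuts.} Suppose that $\theta^->0$. Define $x^-\le0$ symmetrically, and let $g:=r$ on $[x^-,x^+]$ and $g:=h$ elsewhere. Then
$$\Su(g)-\Su(h)\le-r\Big(\tan\frac{\theta^+}2+\tan\frac{\theta^-}2\Big)+o(r),$$
which contradicts \eqref{eq:cap}. Hence $\theta^-=0$.

\smallskip\noindent\emph{Island borders.} Suppose that $\theta_Y<\theta'<\theta^+$, and put $d:=\cot\theta'-\cot\theta^+>0$. On $[-dr,x^+]$ replace $h$ by the segment from $(-dr,h(-dr))$ to $(x^+,r)$. We have $h(-dr)=o(r)$, and the interval $[-dr,0]$ contributes at least $\beta dr$ to $\Su(h)$. Therefore
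$$\Su(g)-\Su(h)\le r\big(\omega(\theta')-\omega(\theta^+)\big)+o(r),$$
again contradicting \eqref{eq:cap}. Hence $\theta^+=\theta_Y$.

\smallskip
Finally let $\beta<1$. The statement on zero angles is part 3 of Lemma \ref{lem:shape}. If $(x_1,x_2)$ is an island with $a<x_1<x_2<b$ and $x_2-x_1\le\rho_1$, then Lemmas \ref{lem:par} and \ref{lem:shape} give $\tan\theta_Y\le C_1(x_2-x_1)$. So the lengths of such islands are bounded from below, and there are finitely many.
\end{proof}

\section{Failure of the law}\label{sec:failure}

Throughout this section $\chi_f<1/K_s$, so that $\theta_c<\pi/2$, and $\Co=\{-\pi<\vt<\theta_c\}$.

\subsection{The resonant field}
We identify $\R^2$ with the complex plane. In each material, an elastic field $v$ with Airy function $\phi$ is described by two holomorphic potentials $\varphi$ and $\varphi_*$ (see \cite{Mu}):
\begin{equation}\label{eq:KM}
\begin{gathered}
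\Delta\phi=4\re\varphi,\qquad\partial_1^2\phi-i\partial_1\partial_2\phi=\bar\varphi+\varphi_*+(\bar z-z)\varphi',\\
\partial_1(v_1+iv_2)=4A\varphi-m(\partial_1^2\phi+i\partial_1\partial_2\phi).
\end{gathered}
\end{equation}
Let $u^*$ be the equilibrium field of degree $1/2$ whose Airy function in the film is
$$\phi^*=\varrho^3,\qquad\varrho:=|z|^{1/2}\sin\frac{\theta_c-\vt}2,$$
and let $\sigma^*$ be its stress. Its potentials are $\varphi=\alpha z^{-1/2}$ and $\varphi_*=\alpha_*z^{-1/2}$, where
$$(\alpha,\alpha_*)=\begin{cases}(\alpha_f,-\bar\alpha_f\cos\theta_c)&\text{in the film},\\(\alpha_s,\bar\alpha_s)&\text{in the substrate},\end{cases}\qquad\alpha_f:=-\tfrac{3i}8e^{i\theta_c/2},\quad\alpha_s:=\alpha_f\sin^2\tfrac{\theta_c}2.$$
Indeed, the tractions match on the positive $x$-axis, and by \eqref{eq:KM} the displacements match because $A_f=P\sin^2(\theta_c/2)$. Note that $\sigma^*$ does not depend on $\mu_s$. We use the film formulas for all $0<\vt<\pi$.

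The vector field $\Pi:=W(Eu^*)\mathbf e_1-\sigma^*\partial_1u^*$ is divergence-free, homogeneous of degree $-1$, and tangent to the negative $x$-axis. It is therefore radial. By \eqref{eq:KM} its second component is $-4A\im[\varphi(\partial_1^2\phi-i\partial_1\partial_2\phi)]$, which gives
\begin{equation}\label{eq:Pi}
\Pi=4A\big[\alpha\alpha_*-\re(\alpha^2e^{-2i\vt})\big]\frac z{|z|^2}.
\end{equation}
Its flux through $\partial B_r\cap\Co$ is
$$J^*=4\pi A_s|\alpha_s|^2+4A_f|\alpha_f|^2(\sin\theta_c-\theta_c\cos\theta_c)>0.$$

We recall the weighted theory of elliptic problems in a cone \cite{Ko,NP,NS}. An \emph{exponent} is a number $\lambda$ for which there is a nonzero equilibrium field $|z|^\lambda U(\vt)$. Each vertical strip contains finitely many exponents. Consider the problem
\begin{equation}\label{eq:Kon}
\int_\Co\C\nabla v:\nabla\psi=\int_\Co f_1:\nabla\psi+|z|^{-1}f_2\cdot\psi\qquad\text{for all }\psi\in C_c^\infty(\overline\Co\setminus\{0\};\R^2),
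\end{equation}
with data $f=(f_1,f_2)$. If no exponent has real part $\frac12+\delta$, then \eqref{eq:Kon} has a unique solution for which the left-hand side below is finite, provided the right-hand side is, and
\begin{equation}\label{eq:Kon2}
\int_\Co|z|^{-1-2\delta}\big(|\nabla v|^2+|z|^{-2}|v|^2\big)\le C\int_\Co|z|^{-1-2\delta}|f|^2.
\end{equation}
The solutions for the same data and two values of $\delta$ differ by a finite sum of equilibrium fields $|z|^\lambda\sum_j(\log|z|)^jU_j(\vt)$, with exponents $\lambda$ between the two lines.

We fix $\eta\in(0,1/8]$ such that no exponent satisfies $0<|\re\lambda-\frac12|\le2\eta$. By Proposition \ref{prop:cone}, the solutions for $\delta=2\eta$ and $\delta=-2\eta$ differ by a multiple of $u^*$.

\subsection{The elastic force on the contact point}
In this subsection $h$ is any profile such that
\begin{equation}\label{eq:edge}
h\le M,\qquad h=0\text{ on }[-\rho,0],\qquad h\text{ is Lipschitz with }M^{-1}\le h'\le M\text{ on }[0,\rho],
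\end{equation}
where $\rho\le1$ and $[-\rho,\rho]\subset(a,b)$. The field $u$ minimizes the elastic energy on $\Omega_h$ with $e_0=1$, and $\sigma$ is its stress. Constants depend only on $\rho$, $M$, $b-a$, and the moduli. Define
\begin{align*}
J(r)&:=-\int_{\Omega_h}\big(W(Eu-E_0)\,\partial_1\zeta_r-\partial_1u\cdot\sigma\nabla\zeta_r\big),\\
N(r)&:=r^\eta+\operatorname*{ess\,sup}_{0<x<\rho}\ \min\Big\{\frac xr,\frac rx\Big\}^\eta|h'(x)-\tan\theta_c|.
\end{align*}
By \eqref{eq:EL}, $J(r)$ does not change if a rigid motion is added to $u$. Moreover,
\begin{equation}\label{eq:N}
N(r')\le\max\{r/r',r'/r\}^\eta N(r).
\end{equation}

\begin{proposition}\label{prop:J}
There is $r_0>0$ such that, after a rigid motion is subtracted from $u$, the following holds. For every $r\le r_0$ there is $c(r)\in[-C,C]$ with
\begin{gather}
\int_{\Omega_h\cap B_r\setminus B_{r/4}}|\nabla(u-c(r)u^*)|^2\le CrN(r)^2,\label{eq:a}\\
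|J(r)-J^*c(r)^2|\le CN(r),\label{eq:b}\\
|J(r)-J(r/2)|\le CN(r)^2.\label{eq:c}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1} (Growth). For small $s>0$ the map $\Phi_s(z):=z+s\zeta_\rho(z)\mathbf e_1$ sends $\Omega_h$ onto a set $\Omega_g\subset\Omega_h$ with $g=0$ on $[0,s]$. Let $\mathcal E(h)$ and $\mathcal E(g)$ be the minimal elastic energies, which are bounded. Composing the minimizer on $\Omega_g$ with $\Phi_s$, and using Korn's inequality near the origin, we get $\mathcal E(h)\le\mathcal E(g)+Cs$. Restricting $u$ to $\Omega_g$, we then get
$$\int_{\Omega_h\setminus\Omega_g}W(Eu-E_0)\le\mathcal E(h)-\mathcal E(g)\le Cs.$$
By Lemma \ref{lem:sub}, $\int_{B_r}|\sigma|^2\le Cr$. By Korn's inequality, the mean rotations of $u$ at scales $r$ and $r/2$ differ by $O(r^{-1/2})$. By Poincar\'e's inequality, its mean values then converge as $r\to0$. After subtracting a rigid motion we obtain
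\begin{equation}\label{eq:grad}
\int_{\Omega_h\cap B_r}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le Cr\quad\text{for }r\le\rho.
\end{equation}

\noindent\textbf{Step 2} (Proof of \eqref{eq:a}). Near the origin, $\Co$ is mapped onto $\Omega_h$ by the bi-Lipschitz map
$$\Psi(x,y):=\Big(x,\frac{h(x)}{x\tan\theta_c}\,y\Big)\ \text{ for }y>0,\qquad\Psi(x,y):=(x,y)\ \text{ for }y\le0.$$
By \eqref{eq:N}, $|\nabla\Psi-I|\le CN(|z|)$. For a small fixed $\rho'$, the field $v:=\zeta_{\rho'}\,(u\circ\Psi)$ solves \eqref{eq:Kon} with data supported in $B_{\rho'}$ and such that
$$|f|\le CN(|z|)\,|\nabla(u\circ\Psi)|+C+C\,|u\circ\Psi|\,1_{\{|z|>\rho'/2\}}.$$
Here we used that $N(|z|)\ge|z|^\eta$ is bounded from below where $\nabla\zeta_{\rho'}\neq0$. Summing over dyadic annuli, \eqref{eq:N} and \eqref{eq:grad} give
\begin{equation}\label{eq:f}
\int_\Co\min\Big\{\frac{|z|}r,\frac r{|z|}\Big\}^{4\eta}\frac{|f|^2}{|z|}\le CN(r)^2.
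\end{equation}

By \eqref{eq:grad}, $v$ is the solution corresponding to $\delta=-2\eta$. Let $v_1$ be the solution with $\delta=-2\eta$ and data $f1_{B_r}$. Let $v_2$ be the solution with $\delta=2\eta$ and data $f-f1_{B_r}$. Then $v=v_1+v_2+c(r)u^*$ for some $c(r)$. By \eqref{eq:Kon2} and \eqref{eq:f}, the integral of $|\nabla v_1|^2+|\nabla v_2|^2$ over any annulus with radii comparable to $r$ is at most $CrN(r)^2$. In particular $|c(r)|\le C$. On such an annulus $|\nabla(u^*\circ\Psi)-\nabla u^*|\le Cr^{-1/2}N(r)$, and \eqref{eq:a} follows.

\smallskip\noindent\textbf{Step 3} (Proof of \eqref{eq:b} and \eqref{eq:c}). We replace $u$ by $r^{-1/2}u(r\,\cdot)$ and $\Omega_h$ by $\Omega:=r^{-1}\Omega_h$, so that $E_0$ becomes $r^{1/2}E_0$. Write $N=N(r)$, $c=c(r)$, and $w:=u-cu^*$, and note that $r^{1/2}\le N^2$. Consider the quadratic form
$$\Q_\zeta(v):=\int_\Omega\big(\tfrac12\C\nabla v:\nabla v\,\partial_1\zeta-\partial_1v\cdot(\C\nabla v)\nabla\zeta\big).$$
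We have $J(r)=-\Q_{\zeta_1}(u)+O(r^{1/2})$. Since $(\Omega\Delta\Co)\cap B_1$ has area $O(N)$, we also have $-\Q_{\zeta_1}(u^*)=J^*+O(N)$. So \eqref{eq:b} follows from \eqref{eq:a}.

For \eqref{eq:c} it suffices to show that $\Q_\zeta(u)=O(N^2)$ for $\zeta:=\zeta_1-\zeta_{1/2}$. Let $\Gamma$ be the part of the rescaled film profile in $B_1\setminus B_{1/4}$, with unit tangent $\mathbf t$ and outer normal $\nu$. On $\Gamma$, both $\varrho$ and $\partial_{\mathbf t}\varrho$ are $O(N)$. The traction $\sigma^*\nu$ is a rotation of $\partial_{\mathbf t}\nabla\phi^*$, and $\phi^*=\varrho^3$. Hence
\begin{equation}\label{eq:face}
|\sigma^*|+|\partial_{\mathbf t}\sigma^*|\le CN,\qquad|\sigma^*\nu|\le CN^2\qquad\text{on }\Gamma.
\end{equation}
The fields $q:=\zeta\sigma^*\mathbf e_2$ and $\zeta\partial_1u^*$ are Lipschitz across the interface, and $q=0$ on the negative $x$-axis. Using $\dv\sigma^*=0$, we find for the symmetric bilinear form associated with $\Q_\zeta$ that $2\Q_\zeta(u^*,v)=I(v)-R(v)$, where
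$$I(v):=\int_\Omega(\partial_1q\cdot\partial_2v-\partial_2q\cdot\partial_1v),\qquad R(v):=\int_\Omega\C\nabla v:\nabla(\zeta\partial_1u^*).$$

By \eqref{eq:EL}, $R(u)=O(r^{1/2})$. By \eqref{eq:face}, $R(u^*)=\int_\Gamma\zeta\,\partial_1u^*\cdot\sigma^*\nu=O(N^2)$. So $R(w)=O(N^2)$ as well.

The integrand of $I$ is a null Lagrangian, so $I(v)$ depends only on the values of $q$ on the boundary of $\Omega\cap B_1\setminus B_{1/4}$. By \eqref{eq:face}, these values have an extension with Lipschitz constant $O(N)$. Thus $|I(w)|\le CN\|\nabla w\|_{L^2(\Omega\cap B_1\setminus B_{1/4})}\le CN^2$. Finally, $I(u^*)=\pm\int_\Gamma\zeta\,\sigma^*\mathbf e_2\cdot\partial_{\mathbf t}u^*$. This is $O(N^2)$ by \eqref{eq:face}, because
$$\sigma^*\mathbf t\cdot\partial_{\mathbf t}u^*=(\mathbf t\cdot\sigma^*\mathbf t)\,(\mathbf t\cdot Eu^*\,\mathbf t)+O(N^2)=O(N^2).$$
Altogether, $\Q_\zeta(u)=c^2\Q_\zeta(u^*)+2c\,\Q_\zeta(u^*,w)+\Q_\zeta(w)=O(N^2)$.
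\end{proof}

\subsection{The force on a circular island}
For small mismatch, minimizers will be close to a circular island resting against a lateral wall. We must show that the elastic force on its contact point is not zero. To this end we let $\mu_s\to0$, which leads to the following problem in $D:=(a,b)\times(-\infty,0)$:
$$\mathcal G(\ell):=\min\Big\{\int_D|EU|^2:\ \dv U=0,\ \ U(x,0)=(x,0)\text{ for }b-\ell<x<b\Big\}.$$
The minimizer $U$ solves the Stokes system, and its stress $\Sigma$ is described by \eqref{eq:KM} with $A=\frac14$ and $m=\frac12$. For a complex number $\kappa$, let $U_\kappa$ be the field of degree $1/2$ in $\{y<0\}$ with potentials $\kappa z^{-1/2}$ and $\bar\kappa z^{-1/2}$, and let $\Sigma_\kappa$ be its stress. This field vanishes on the positive $x$-axis and is traction-free on the negative one.

\begin{lemma}\label{lem:stokes}
Move the origin to $(b-\ell,0)$, and subtract a constant from $U$ so that $U(x,0)=(x,0)$ for small $x>0$. Then, for some $\kappa=\kappa(\ell)$,
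$$U=U_\kappa+O(|z|),\qquad\nabla U=\nabla U_\kappa+O(1),\qquad\Sigma=\Sigma_\kappa+O(1)\qquad\text{as }z\to0.$$
There is $\ell<(b-a)/2$ with $\kappa(\ell)\ne0$.
\end{lemma}

\begin{proof}
With a suitable constant pressure, the field $(x,-y)$ satisfies the boundary conditions on both sides of the origin. By \eqref{eq:KM}, the potentials of $U-(x,-y)$ satisfy $\varphi_*=-\bar\varphi$ on the negative axis and $\varphi_*=\bar\varphi$ on the positive axis. Extend $\varphi$ to $y>0$ by $-\overline{\varphi_*(\bar z)}$. The extension is square integrable, is holomorphic across the negative axis, and changes sign across the positive axis. So $z^{1/2}\varphi$ is holomorphic near $0$, which gives the expansion.

The function $\mathcal G$ is positive and nondecreasing, and it is left-continuous by weak compactness. Cutting off the stream function of $(x-b,-y)$ near the corner $(b,0)$ shows that $\mathcal G(\ell)\le C\ell^2$ for small $\ell$. If $\kappa(\ell)=0$, we multiply the stream function of $U-(x,-y)$ by $1-\zeta_{2s}$ and obtain $\mathcal G(\ell+s)\le\mathcal G(\ell)+O(s^2)$. If this were so for all $\ell<(b-a)/2$, then $\mathcal G$ would be continuous with zero right derivative, hence constant, on this interval. That is a contradiction.
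\end{proof}

We fix such an $\ell$, which does not depend on the moduli, and we set $\kappa:=\kappa(\ell)$. Consider the real-linear functional
$$\mathcal L(\alpha):=\int_{\{y<0\}}\big(\partial_1U_\alpha\cdot\Sigma_\kappa\nabla\zeta_1-U_\kappa\cdot\partial_1\Sigma_\alpha\nabla\zeta_1\big).$$
Let $q:=U_\kappa\cdot\Sigma_\kappa\mathbf e_2$, which vanishes on the $x$-axis. Formula \eqref{eq:Pi} applies to $U_\kappa$ and gives the flux $\pi|\kappa|^2$. The difference between twice this flux and $\mathcal L(\kappa)$ is $\int_{\{y<0\}}(\partial_1q\,\partial_2\zeta_1-\partial_2q\,\partial_1\zeta_1)=0$. Thus $\mathcal L(\kappa)=2\pi|\kappa|^2\neq0$. It follows that $\mathcal L(ie^{i\theta/2})=0$ for at most one $\theta\in(0,\pi/2)$. We call this angle $\theta_{ex}$, and we put $\theta_{ex}:=0$ if there is none.

Let $h_0$ vanish on $[a,b-\ell]$. On $[b-\ell,b]$, let its graph be the circular arc, centered on the line $x=b$, which leaves $(b-\ell,0)$ at the angle $\theta_c$. Let $u_0$ minimize the elastic energy on $\Omega_{h_0}$ with $e_0=1$. We denote by $\sigma_0$ its stress and by $J_0$ the corresponding function $J$, with the origin at the contact point.

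\begin{proposition}\label{prop:pos}
The limit $\mathcal J:=\lim_{j\to\infty}J_0(2^{-j})$ exists. If $\theta_c\ne\theta_{ex}$, then $\mathcal J>0$ for all $\mu_s$ outside a closed discrete subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
For $h_0$ we have $N(r)\le Cr^\eta$. By \eqref{eq:c} the limit exists and is attained at the rate $2^{-2\eta j}$, and by \eqref{eq:b} it is nonnegative. If $\mathcal J=0$, then \eqref{eq:a} and \eqref{eq:b} show that, up to a rigid motion,
\begin{equation}\label{eq:sub}
\int_{\Omega_{h_0}\cap B_r}\big(|\nabla u_0|^2+r^{-2}|u_0|^2\big)\le Cr^{1+\eta}.
\end{equation}

\noindent\textbf{Step 1} (A weight function). Put $u^\sharp:=\partial_1u^*$ and $\sigma^\sharp:=\partial_1\sigma^*$. These fields satisfy the equilibrium equations, the interface conditions, and the boundary condition on the negative $x$-axis. On the arc $\Gamma_0$ we have $\varrho=O(|z|^{3/2})$ and $\partial_{\mathbf t}\varrho=O(|z|^{1/2})$. So $\nabla\partial_1\phi^*=O(|z|^{1/2})$ and $\sigma^\sharp\nu=O(|z|^{-1/2})$ there. For small $r$ define
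$$\mathcal K:=\int_{\Omega_{h_0}}\big(u^\sharp\cdot\sigma_0\nabla\zeta_r-u_0\cdot\sigma^\sharp\nabla\zeta_r-\zeta_r\,\sigma^\sharp:E_0\big)+\int_{\Gamma_0}\zeta_r\,u_0\cdot\sigma^\sharp\nu.$$
Testing \eqref{eq:EL} with $(\zeta_r-\zeta_{r'})u^\sharp$ and integrating by parts, we see that $\mathcal K$ does not depend on $r$.

The flux of $\sigma^\sharp$ through $\partial B_r\cap\Omega_{h_0}$ is a rotation of the increment of $\nabla\partial_1\phi^*$ along this arc, so it is $O(r^{1/2})$. Adding a rigid motion to $u_0$ therefore changes $\mathcal K$ by $O(r^{1/2})$, that is, not at all. Letting $r\to0$, we find that \eqref{eq:sub} implies $\mathcal K=0$.

Fix $\mu_f$, $K_f$, and $K_s$. Then $h_0$ and $\sigma^\sharp$ are fixed, and $u^\sharp$ is affine in $1/\mu_s$. By the Lax--Milgram theorem, $u_0$ depends analytically on $\mu_s\in(0,\infty)$ in the energy norm. Hence $\mathcal K$ is analytic in $\mu_s$, and it suffices to prove that it does not vanish identically.

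\smallskip\noindent\textbf{Step 2} (The limit $\mu_s\to0$). Extending $U$ by $(x,0)$ in the film, we see that the elastic energy of $u_0$ is at most $\mu_s\mathcal G(\ell)$. Hence $\sigma_0\to0$ in $L^2$ of the film. After subtracting rigid motions, $u_0\to(x,0)$ in $H^1$ of the film. In $D$, the strain $Eu_0$ is bounded in $L^2$ and $\dv u_0\to0$. By lower semicontinuity and uniqueness of the minimizer, $u_0\rightharpoonup U$ in $H^1$ on bounded parts of $D$.

The pressure $-\lambda_s\mu_s^{-1}\dv u_0$ is bounded in $L^2$ on bounded parts of $D$. To see this, test \eqref{eq:EL} with fields which vanish in the film and have a prescribed divergence. They exist because part of $\partial D$ is free. So $\sigma_0/\mu_s\rightharpoonup\Sigma$. Moreover, in $D$ we have $\mu_su^\sharp\to\partial_1U_{\alpha_s}$ and $\sigma^\sharp=\partial_1\Sigma_{\alpha_s}$, while in the film $u^\sharp$ does not depend on $\mu_s$. Therefore, for every small $r$,
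$$\lim_{\mu_s\to0}\mathcal K=\int_D\big(\partial_1U_{\alpha_s}\cdot\Sigma\nabla\zeta_r-U\cdot\partial_1\Sigma_{\alpha_s}\nabla\zeta_r\big)+O(r^{1/2}),$$
where the last term comes from the film. By Lemma \ref{lem:stokes}, the right-hand side tends to $\mathcal L(\alpha_s)$ as $r\to0$. This number is not zero, because $\alpha_s$ is a nonzero real multiple of $ie^{i\theta_c/2}$ and $\theta_c\ne\theta_{ex}$.
\end{proof}

\subsection{Pinning at the resonant angle}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Let the moduli be such that $\mathcal J>0$, and set $V:=\int h_0$ and $c_0:=\min\{1,\mathcal J/4\}$.

Global minimizers exist by the direct method, as in \cite{FFLM,DP2}. Indeed, a sequence of profiles with bounded length and volume has a subsequence which converges to a profile in $L^1$, with local Hausdorff convergence of the complements of the subgraphs. Along it, $L(h)$, $-|\{h=0\}|$, and the minimal elastic energy are lower semicontinuous.

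Consider any sequence $e_0=\ep\to0$, any $\beta=\beta_\ep$ with $0<\beta_\ep-\cos\theta_c<c_0\ep^2$, and any global minimizers $(u_\ep,h_\ep)$. It suffices to prove the conclusion along a subsequence. Below, constants do not depend on $\ep$.

\smallskip\noindent\textbf{Step 1} (The limit shape). Let $\beta_0:=\cos\theta_c$, let $\Su_0$ be the corresponding surface energy, and put $\varsigma:=\theta_c-\sin\theta_c\cos\theta_c$. We use the solution of the sessile drop problem \cite[Theorem 19.21]{Ma}. A set $F\subset\{y>0\}$ of finite area and perimeter satisfies
$$\operatorname{Per}(F;\{y>0\})-\beta_0\operatorname{Per}(F;\{y=0\})\ge2\sqrt{\varsigma|F|},$$
with equality only for circular caps of angle $\theta_c$, or if $F$ is empty.

Suppose that a profile $h$ of volume $V$ has a zero in $(a,b)$. We split the film there into parts of areas $V_1$ and $V_2$, and we reflect them across $x=a$ and $x=b$, respectively. This gives
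$$\Su_0(h)-\beta_0(b-a)\ge\sqrt{2\varsigma}\big(\sqrt{V_1}+\sqrt{V_2}\big)\ge\sqrt{2\varsigma V}=\Su_0(h_0)-\beta_0(b-a).$$
If $h$ has no zero, the left-hand side is at least $(1-\beta_0)(b-a)$. This is larger than $\sqrt{2\varsigma V}=\ell\varsigma/\sin\theta_c$, because $\ell<(b-a)/2$ and $\varsigma\le2\sin\theta_c(1-\cos\theta_c)$. Thus $h_0$ and its mirror image are the only minimizers of $\Su_0$ with volume $V$.

Since $\F(u_\ep,h_\ep)\le\F(0,h_0)\le\Su_0(h_0)+C\ep^2$, we may assume, after a reflection, that
$$h_\ep\to h_0\text{ in }L^1,\qquad L(h_\ep)\to L(h_0),\qquad|\{h_\ep=0\}|\to|\{h_0=0\}|.$$
As $h_0$ is continuous, the convergence of the lengths forces $h_\ep\to h_0$ uniformly on $(a,b)$. So the largest zero $x_\ep$ of $h_\ep$ in $(a,b)$ tends to $b-\ell$.

\smallskip\noindent\textbf{Step 2} (The profile near $x_\ep$). Lemmas \ref{lem:pen} and \ref{lem:par} hold with uniform constants. By uniform convergence, the chords of $h_\ep$ of a fixed small width have bounded slopes. Applying Lemma \ref{lem:par} to these chords, we see that $h_\ep$ is uniformly Lipschitz in a fixed neighborhood of $b-\ell$. Applying it again, we see that $h_\ep+Cx^2$ is convex there.

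By Lemma \ref{lem:shape}, $\theta^+(x_\ep)\ge\theta_Y$, and $\theta_Y\to\theta_c$. Hence $h_\ep'\ge\frac12\tan\theta_c$ on $(x_\ep,x_\ep+\rho)$ for a fixed small $\rho$. Moreover, $h_\ep=0$ on $[x_\ep-\rho,x_\ep]$. Otherwise an island would end at some $x'$ in this interval, with $\theta^-(x')\ge\theta_Y$. Semiconvexity would give $h_\ep(x'-\rho)\ge\rho\tan\theta_Y-C\rho^2$, contradicting uniform convergence.

We move the origin to $x_\ep$. Then \eqref{eq:edge} holds uniformly, and Proposition \ref{prop:J} applies to $u_\ep/\ep$. Let $J_\ep$ and $N_\ep$ be the corresponding functions. We claim that
\begin{equation}\label{eq:conv}
J_\ep(r)\to J_0(r)\quad\text{for every fixed small }r.
\end{equation}
Indeed, $u_0$ has an $H^1$ extension above the graph of $h_0$, which is a competitor on $\Omega_{h_\ep}$. Together with lower semicontinuity, this shows that the elastic energies of $u_\ep/\ep$ converge to that of $u_0$. So the strains, extended by zero, converge strongly in $L^2$. By Korn's inequality, the full gradients converge weakly near the origin, up to rigid motions. This proves \eqref{eq:conv}.

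\smallskip\noindent\textbf{Step 3} (Balance of forces). Let $\theta(x):=\arctan h_\ep'(x)$. For a function $\psi$ of $x$, consider the average
$$\langle\psi\rangle_r:=-\int_0^\rho\psi(x)\,\frac d{dx}\big[\zeta_r(x,h_\ep(x))\big]\,dx$$
over the part of the profile in $B_r\setminus B_{r/2}$. Deform the configuration by $z\mapsto z+s\zeta_r(z)\mathbf e_1$, with $|s|$ small. At $s=0$, the derivative of the elastic energy is $-\ep^2J_\ep(r)$, and that of $\Su$ is $\beta_\ep-\langle\cos\theta\rangle_r$. The symmetric difference of the domains has area at most $C|s|r$. By Lemma \ref{lem:pen},
$$\big|\beta_\ep-\langle\cos\theta\rangle_r-\ep^2J_\ep(r)\big|\le Cr.$$
For $r_j:=2^{-j}\le r_0$ define
$$d_j:=J_\ep(r_j)-\frac{\beta_\ep-\cos\theta_c}{\ep^2}.$$
Then $|d_j|\le C$, and
\begin{equation}\label{eq:d}
\ep^2d_j=\cos\theta_c-\langle\cos\theta\rangle_{r_j}+O(r_j).
\end{equation}

\noindent\textbf{Step 4} (A barrier). Recall that $h_\ep'+Cx$ is nondecreasing. So, on the part of the profile in $B_{r_i}\setminus B_{r_{i+1}}$, the function $\cos\theta$ lies between $\langle\cos\theta\rangle_{r_{i-1}}-Cr_i$ and $\langle\cos\theta\rangle_{r_{i+1}}+Cr_i$. By \eqref{eq:d},
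$$N_\ep(r_j)\le C(r_j^\eta+\ep^2M_j),\qquad M_j:=\sup_i2^{-\eta|i-j|}|d_i|\le C.$$
Estimate \eqref{eq:c} now yields
\begin{equation}\label{eq:rec}
|d_j-d_{j+1}|\le C(r_j^{2\eta}+\ep^4M_j).
\end{equation}
We sum \eqref{eq:rec} between $i$ and $j$, using $M_n\le2^{\eta|n-j|}M_j$, and we obtain $M_j\le|d_j|+Cr_j^\eta+C\ep^4M_j$. For small $\ep$ it follows that $M_j\le2|d_j|+Cr_j^\eta$, and then
$$|d_j-d_{j+1}|\le C_*\big(r_j^{2\eta}+\ep^4r_j^\eta+\ep^4|d_j|\big).$$

Fix $j_1$ so large that
$$J_0(r_{j_1})\ge\tfrac34\mathcal J,\qquad r_{j_1}^\eta\le\tfrac14\mathcal J,\qquad C_*r_{j_1}^\eta\le\tfrac12(1-2^{-\eta}).$$
By \eqref{eq:conv} and the choice of $c_0$, we have $d_{j_1}\ge r_{j_1}^\eta$ for small $\ep$. If $d_j\ge r_j^\eta$ for some $j\ge j_1$, and $4C_*\ep^4\le1-2^{-\eta}$, then
$$d_{j+1}\ge(1-C_*r_j^\eta-2C_*\ep^4)\,r_j^\eta\ge r_{j+1}^\eta.$$
By induction, $d_j>0$ for all $j\ge j_1$. Letting $j\to\infty$ in \eqref{eq:d}, we conclude that $\theta^+(x_\ep)\ge\theta_c>\theta_Y$. Since $\theta^-(x_\ep)=0$, Theorem \ref{thm:angles} gives $\theta^+(x_\ep)=\theta_c$.
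\end{proof}

\end{document}
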